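\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{sublemma}[lemma]{Sublemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\operatorname{\mathbb E}}
\renewcommand{\P}{\operatorname{\mathbb P}}
\newcommand{\Po}{\operatorname{Po}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\bex}{\mathcal B_{\mathrm{ex}}}
\newcommand{\one}[1]{\mathbf 1\{#1\}}

\title{A short proof of the three-term expansion for the\\ random minimum spanning tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cooper, Frieze, Ince, Janson and Spencer showed that, under independent uniform $[0,1]$ weights, the minimum spanning tree of $K_n$ has expected length $\zeta(3)+c_1n^{-1}+(c_2+o(1))n^{-4/3}$. We give a short proof, including the formulas for $c_1$ and $c_2$. The analysis of complex components in the critical window is replaced by an elementary upper bound on the probability that a random graph is connected, together with the fact that the component sizes add up to $n$.
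\end{abstract}

\section{Introduction}

Put independent uniform $[0,1]$ weights on the edges of $K_n$, and let $L_n$ be the least total weight of a spanning tree. Frieze \cite{F} proved that $\E L_n\to\zeta(3)$, and Janson \cite{J95} that $L_n$ is asymptotically normal. Li and Zhang \cite{LZ} determined how the mean changes when the weights are exponential instead. The next two terms of $\E L_n$ were found by Cooper, Frieze, Ince, Janson and Spencer \cite{CFIJS}; see Gupta \cite{G} for a recent application. This note gives a simpler proof of their result.

\begin{theorem}[\cite{CFIJS}]\label{th1}
As $n\to\infty$,
\[
\E L_n=\zeta(3)+\frac{c_1}{n}+\frac{c_2+o(1)}{n^{4/3}},
\]
where
\begin{align*}
c_1&=-1-\zeta(3)-\frac12\int_0^\infty\log\bigl(1-(1+x)e^{-x}\bigr)\,dx,\\
c_2&=\int_0^\infty\varphi(x)\,dx,\qquad
\varphi(x)=x^{-3}\psi(x^{3/2})e^{-x^3/24}-x^{-3}-\sqrt{\frac\pi8}\,x^{-3/2}-\frac12 .
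\end{align*}
Both integrals converge absolutely.
\end{theorem}

Here $\psi(y)=\E e^{y\bex}$, and $\bex$ is the area of a standard Brownian excursion. Substituting $x=y^{2/3}$ gives the second form of $c_2$ stated in \cite{CFIJS}.

Apart from textbook probability, we use only three classical facts about the number $C(k,m)$ of connected graphs with $m$ edges on $k$ labelled vertices. The first two are the formulas of Cayley and R\'enyi (see \cite[Theorem 5.18]{B} for the latter),
\begin{equation}\label{CR}
C(k,k-1)=k^{k-2},\qquad C(k,k)=\frac12\sum_{j=3}^k\frac{k!}{(k-j)!}\,k^{k-j-1}.
\end{equation}
The third is Wright's limit \cite{W}, whose value was identified by Spencer \cite{Sp}: for each \emph{fixed} $\ell\ge0$,
\begin{equation}\label{WS}
w_{k,\ell}:=\frac{C(k,k-1+\ell)}{k^{k-2+3\ell/2}}\longrightarrow\frac{\E\bex^\ell}{\ell!}
\qquad(k\to\infty).
\end{equation}
For $\ell=1$ the limit is $\sqrt{\pi/8}$.

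The proof in \cite{CFIJS}, which is the only earlier one we know, uses these facts too. It treats tree, unicyclic and complex components separately, and most of its work goes into the last class. There it needs Bollob\'as's uniform bound on $C(k,m)$ \cite{B}, a critical-window estimate of Janson and Spencer \cite{JS}, and modified versions of Janson's bounds \cite{J93} on the rates at which complex components, and pairs of them, are created. It also takes the tail expansion of $\bex$ from Janson and Louchard \cite{JL}. None of these four results is used below.

We sort components by size alone. The main step is the inequality
\begin{equation}\label{key}
P_k(t)\le(1-e^{-kt})^{k-1}\Bigl(1-(1+kt)e^{-kt}+\frac{(2+kt)e^{-kt}}{k}\Bigr),
\qquad k\ge1,\ t>0,
\end{equation}
where $P_k(t)$ is the probability that $G_{k,p}$ with $p=1-e^{-t}$ is connected. Without its last term, the right side is a known asymptotic formula for $P_k(t)$. This is due to Stepanov \cite{St} for $kt$ bounded away from $0$. Van der Hofstad and Spencer \cite{HS} obtained it by breadth-first search, down to $t\gg k^{-3/2}$; see also Chinyaev and Shklyaev \cite{CS}. We borrow from \cite{HS} the conditioned search and the Poisson branching process to which it is compared. What we add is an optional stopping step, which gives a bound for all $k$ and $t$. (For other uses of optional stopping on such searches, see Nachmias and Peres \cite{NP}.) We have not seen \eqref{key} elsewhere.

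\section{Proof of Theorem \ref{th1}}

Let the $X_e$ be independent exponential weights of mean one, and let $L_n^*$ be the length of their minimum spanning tree. The uniform weights $1-e^{-X_e}$ give the same tree. The edges with $X_e\le t$ form a copy of $G_{n,p}$ with $p=1-e^{-t}$. Let $\kappa(t)$ be its number of components, and $\kappa_k(t)$ the number with $k$ vertices. Exactly $\kappa(t)-1$ tree edges have $X_e>t$, which gives the standard formulas (cf.\ \cite{J95})
\begin{equation}\label{int}
L_n^*=\int_0^\infty(\kappa(t)-1)\,dt,\qquad L_n=\int_0^\infty(\kappa(t)-1)e^{-t}\,dt.
\end{equation}

For $1\le k\le n$ we factor
\begin{equation}\label{factor}
\E\kappa_k(t)=\binom nkP_k(t)e^{-tk(n-k)}=k^{-3}f_k(t)R_k(t),
\end{equation}
where
\[
f_k(t)=k^2\binom nk(1-e^{-kt})^{k-1}e^{-kt(n-k+1)},\qquad
R_k(t)=\frac{ke^{kt}P_k(t)}{(1-e^{-kt})^{k-1}}.
\]
The function $R_k$ does not depend on $n$. The function $f_k$ is the density of a random variable $T_k$ such that $kT_k$ is the $k$th smallest of $n$ independent standard exponentials. We may therefore write $kT_k=\sum_{i=0}^{k-1}\xi_i/(n-i)$, with independent standard exponentials $\xi_i$. In terms of the harmonic numbers $H_j$,
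\begin{equation}\label{moments}
\E(kT_k)=h_k:=H_n-H_{n-k},\qquad\text{and}\qquad \E e^{kT_k}=\frac n{n-k}\quad\text{if }k<n.
\end{equation}

Define $D_k$ by
\begin{equation}\label{D}
R_k(t)=1+k(e^{kt}-1-kt)+D_k(t),
\end{equation}
so that \eqref{key} says $D_k(t)\le1+kt$. Inserting the three terms of \eqref{D} into \eqref{factor} gives
\begin{equation}\label{split}
\int_0^\infty\bigl(\E\kappa_k(t)-\one{k=n}\bigr)\,dt=\frac1{k^3}+m_k+d_k,
\end{equation}
where
\[
m_k=\frac1{k(n-k)}-\frac{h_k}{k^2}\quad(k<n),\qquad
m_n=-\frac{H_n}n-\frac{h_n}{n^2},\qquad
d_k=\frac{\E D_k(T_k)}{k^3}.
\]
For $k<n$ this follows from \eqref{moments}. For $k=n$ we also use $n^{-2}f_n(t)(e^{nt}-1)=(1-e^{-nt})^n$ and $\int_0^\infty\bigl(1-(1-e^{-nt})^n\bigr)\,dt=H_n/n$. The expectation defining $d_k$ exists because the other integrals involved converge absolutely.

\begin{lemma}\label{lem}\
\begin{enumerate}[(a)]
\item
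\[
\sum_{k=1}^nm_k=-\frac1n+O\Bigl(\frac{\log n}{n^2}\Bigr)
\qquad\text{and}\qquad\sum_{k=1}^nkd_k=\frac1n .
\]
\item The integrals in Theorem \ref{th1} converge absolutely, and
\[
\sum_{k=1}^nd_k=-\frac1{2n}\int_0^\infty\log\bigl(1-(1+x)e^{-x}\bigr)\,dx+\frac{c_2+o(1)}{n^{4/3}}.
\]
\item
\[
\E L_n^*-\E L_n=\frac{\zeta(3)}n+o(n^{-4/3}).
\]
\end{enumerate}
\end{lemma}

By \eqref{int}, the sum of \eqref{split} over $k$ is $\E L_n^*$. Since $\sum_{k\le n}k^{-3}=\zeta(3)+O(n^{-2})$, the lemma implies Theorem \ref{th1}.

\begin{remark}
The difficulty is to show that sizes $k\gg n^{2/3}$ contribute little to (b). Inequality \eqref{key} bounds these $d_k$ from above. The exact identity in (a) then limits how negative they can be in total, so we never need a matching lower bound on $P_k(t)$. Part (c) is known, with a better error term \cite{LZ}; we include a proof to keep the note self-contained.
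\end{remark}

\noindent\textbf{Proof of Lemma \ref{lem}.} Throughout, $n$ is large, and implied constants are absolute unless we say otherwise.

\medskip
\noindent\textbf{Case (a):} The explicit sums.

Let $S_r(n)=\sum_{k=1}^n(H_n-H_{n-k})/k^r$. Since $\sum_{k<n}1/(k(n-k))=2H_{n-1}/n$, we have
\begin{equation}\label{msum}
\sum_{k=1}^nm_k=\frac{H_n}n-\frac2{n^2}-S_2(n),\qquad
\sum_{k=1}^nkm_k=-\frac1n-S_1(n).
\end{equation}
For $k<n$, passing from $n-1$ to $n$ lowers $h_k$ by $k/(n(n-k))$. Hence
\[
S_1(n)-S_1(n-1)=\frac1{n^2},\qquad
S_2(n)-S_2(n-1)=\frac{H_n-2H_{n-1}}{n^2}=-\frac{H_n}{n(n-1)}+O\Bigl(\frac{\log n}{n^3}\Bigr).
\]
The sequence $(H_n+1)/n$ has increments $-H_n/(n(n-1))$. Also $S_2(n)\to0$, because $h_k\le kH_n/n$ by convexity in $k$. Therefore
\begin{equation}\label{S}
S_1(n)=\sum_{k=1}^n\frac1{k^2},\qquad S_2(n)=\frac{H_n+1}n+O\Bigl(\frac{\log n}{n^2}\Bigr),
\end{equation}
and the first claim follows.

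Now multiply \eqref{split} by $k$ and sum over $k$. The left side vanishes, since $\sum_kk\kappa_k(t)=n$. By \eqref{msum} and \eqref{S}, the right side is $\sum_kkd_k-1/n$. This proves (a).

\medskip
\noindent\textbf{Case (b):} The remainders $d_k$.

We first prove \eqref{key}.

\begin{sublemma}\label{upper}
For all $k\ge1$ and $t>0$ we have $D_k(t)\le1+kt$.
\end{sublemma}

\begin{proof}
Let $\beta(x)=x/(e^x-1)$, with $\beta(0)=1$. This function is convex, since $\beta(2u)=u\coth u-u$ has second derivative $2(u\coth u-1)/\sinh^2u\ge0$. Put
\[
\theta=kt,\qquad b=\beta(\theta)<1,\qquad a=\frac{\theta}{1-e^{-\theta}}=be^\theta=b+\theta .
\]

Explore the component of a fixed vertex of $G_{k,p}$, $p=1-e^{-t}$. Each step processes one discovered vertex and discovers its new neighbours. We can realise this by giving the other $k-1$ vertices independent discovery times $Y_i\in\{1,2,\dots\}$ with $\P(Y_i>j)=e^{-tj}$. Let $U_j=\#\{i:Y_i>j\}$. After step $j$ there are $k-j-U_j$ vertices waiting to be processed. This number starts at $1$ and falls by at most $1$ per step, so the size of the component is
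\[
\tau=\min\{j:U_j=k-j\}\le k,
\]
and $U_j\le k-j-1$ for $j<\tau$.

The event $\tau=k$ implies $U_k=0$, which has probability $(1-e^{-\theta})^{k-1}$. \emph{For the rest of this proof we condition on $U_k=0$.} Then
\[
R_k(t)=ke^\theta\,\P(\tau=k).
\]
The $Y_i$ are still independent, now with $\P(Y_i>j)=v(k-j)/v(k)$ for $0\le j\le k$, where $v(s)=e^{ts}-1$. So, given $U_0,\dots,U_j$,
\begin{equation}\label{chain}
U_{j+1}\sim\Bin\Bigl(U_j,\frac{v(k-j-1)}{v(k-j)}\Bigr),\qquad 0\le j\le k-1 .
\end{equation}

It follows that $M_j=tU_j/v(k-j)$, $0\le j\le k-1$, is a martingale, with $M_0=(1-1/k)b$. Stop it at $\min(\tau,k-1)$. If $\tau<k$, its final value is $\beta(t(k-\tau))$. If $\tau=k$, then $U_{k-1}=0$ and the final value is $0=\beta(0)-1$. Thus
\[
(1-1/k)b=\E\beta\bigl(\theta(1-\tau/k)\bigr)-\P(\tau=k).
\]
By convexity, $\beta(\theta(1-\tau/k))\le b+(1-b)\tau/k$, and so
\begin{equation}\label{stop}
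k\P(\tau=k)\le b+(1-b)\E\tau .
\end{equation}

To bound $\E\tau$, let $j<\tau$ and $r=k-j-1$, so that $U_j\le r$. If $r=0$, step $j+1$ discovers nothing. Otherwise, by \eqref{chain}, it discovers $\Bin(U_j,1-e^{-\mu})$ vertices, where
\[
\mu=\log\frac{v(r+1)}{v(r)}=\int_r^{r+1}\frac{ts}{1-e^{-ts}}\,\frac{ds}s\le\frac ar,
\]
because $x/(1-e^{-x})$ is increasing. This binomial law is stochastically dominated by $\Po(U_j\mu)$, and hence by $\Po(a)$. So we can couple $\tau$ with the total size $N$ of a $\Po(a)$ Galton--Watson tree in such a way that $\tau\le\min(N,k)$.

The extinction probability of this tree is $e^{-\theta}$, since that number is less than $1$ and solves $\eta=e^{-a(1-\eta)}$. Conditioned on extinction, the tree has $\Po(ae^{-\theta})=\Po(b)$ offspring, and so has mean size $1/(1-b)$. Consequently
\[
\E\tau\le k(1-e^{-\theta})+\frac{e^{-\theta}}{1-b}.
\]
Substituting in \eqref{stop} and multiplying by $e^\theta$, we get $R_k(t)\le a+k(e^\theta-1-\theta)+1$. That is, $D_k(t)\le a\le1+\theta$.
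\end{proof}

This bound also provides the uniformity needed to sum \eqref{WS} over $\ell$. Set
\begin{equation}\label{alpha}
\alpha_k=\frac{3k-1}2+\frac{C(k,k)}{k^{k-2}},\qquad\text{so that}\qquad\alpha_k\sim\sqrt{\pi/8}\;k^{3/2}.
\end{equation}

\begin{sublemma}\label{local}
Write $y=k^{3/2}t$.
\begin{enumerate}[(i)]
\item For all $k\ge1$ and $t>0$, $D_k(t)=\alpha_kt+O(y^2e^{kt})$.
\item As $k\to\infty$, $D_k(t)=\psi(y)e^{-y^2/24}-1-y^2/2+o(1)$, uniformly for bounded $y$.
\end{enumerate}
\end{sublemma}

\begin{proof}
Let $W_k(x)=\sum_{\ell\ge0}w_{k,\ell}x^\ell$ and $z=e^t-1$. Then $P_k(t)=e^{-t\binom k2}\sum_mC(k,m)z^m$, which rearranges to
\[
R_k(t)=e^{(3k-1)t/2}\Bigl(\frac{k\sinh(t/2)}{\sinh(kt/2)}\Bigr)^{k-1}W_k(k^{3/2}z).
\]
Restrict $y$ to a bounded range, on which the constants may depend. Since $\log(u^{-1}\sinh u)=u^2/6+O(u^4)$,
\begin{equation}\label{RW}
R_k(t)=\exp\Bigl\{\frac{(3k-1)t}2-\frac{y^2}{24}+O\Bigl(\frac{y^2}k\Bigr)\Bigr\}W_k(k^{3/2}z),
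\qquad y\le k^{3/2}z=y+O\Bigl(\frac{y^2}k\Bigr).
\end{equation}
Note that $kt=y/\sqrt k$ and $0\le k(e^{kt}-1-kt)\le y^2e^{kt}/2$. So Sublemma \ref{upper} shows that $R_k(t)$ is bounded in this range, and \eqref{RW} gives $K(y):=\sup_kW_k(y)<\infty$ for every $y>0$. The coefficients are nonnegative, so $w_{k,\ell}\le K(Y)Y^{-\ell}$ for all $k,\ell$ and every $Y>0$.

With \eqref{WS}, this shows that $\psi$ is finite and that $W_k\to\psi$ uniformly on bounded intervals. Now (ii) follows from \eqref{RW} and \eqref{D}.

The same coefficient bound gives $W_k(x)=1+w_{k,1}x+O(x^2)$ for bounded $x$, uniformly in $k$. By \eqref{RW}, $R_k(t)=1+\alpha_kt+O(y^2)$ for $y\le1$, which proves (i) in that range. For $y>1$, (i) holds because $\alpha_kt=O(y)$ and
\[
-1-\tfrac12y^2e^{kt}\le D_k(t)\le1+y ,
\]
by $R_k\ge0$ and Sublemma \ref{upper}.
\end{proof}

We now substitute $t=T_k$. Let $k\le n/8$ and $V_k=nT_k=k^{-1}\sum_{i<k}\xi_i\,n/(n-i)$. Then
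\begin{equation}\label{V}
\E V_k=1+O(k/n),\qquad\operatorname{Var}V_k=O(1/k),\qquad
\E e^{V_k/4}\le\Bigl(1-\frac1{2k}\Bigr)^{-k}\le2 .
\end{equation}
Since $kT_k\le V_k/8$, the variables $(1+V_k)^3e^{kT_k}$ are uniformly integrable over all such $k$ and $n$. Put
\[
\varepsilon_k=d_k-\frac{\alpha_k}{nk^3},\qquad 1\le k\le n.
\]
Sublemma \ref{local}(i), \eqref{alpha} and \eqref{V} give
\begin{equation}\label{eps}
\varepsilon_k=O(n^{-2}),\qquad k\le n/8 .
\end{equation}
If $k/n^{2/3}\to x\in(0,\infty)$, then $k^{3/2}T_k\to x^{3/2}$ in probability by \eqref{V}, and $D_k(T_k)$ is uniformly integrable by Sublemma \ref{local}(i). Part (ii) of that sublemma and \eqref{alpha} then yield
\[
n^2\varepsilon_k\to x^{-3}\Bigl(\psi(x^{3/2})e^{-x^3/24}-1-\frac{x^3}2-\sqrt{\frac\pi8}\,x^{3/2}\Bigr)=\varphi(x).
\]
By bounded convergence, for every fixed $A\ge1$,
\begin{equation}\label{bulk}
n^{4/3}\sum_{k\le An^{2/3}}\varepsilon_k\to\int_0^A\varphi(x)\,dx ,
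\end{equation}
and the same holds with $|\varepsilon_k|$ and $|\varphi|$.

We turn to larger $k$. Sublemma \ref{upper} gives $d_k\le(1+h_k)/k^3$ for all $k\le n$. Write $d_k^+=\max(d_k,0)$. Using \eqref{eps} for $k\le n^{2/3}$, and then \eqref{S}, we find
\[
\sum_{k=1}^nkd_k^+\le\sum_{k\le n^{2/3}}O\Bigl(\frac1{n\sqrt k}+\frac k{n^2}\Bigr)
+\sum_{k>n^{2/3}}\frac1{k^2}+S_2(n)=O(n^{-2/3}).
\]
But $\sum_kkd_k>0$ by (a), so
\[
\sum_{k=1}^nk|d_k|\le2\sum_{k=1}^nkd_k^+=O(n^{-2/3}).
\]
Together with $\alpha_k/k^3=O(k^{-3/2})$, this gives, uniformly in $n$ and $A\ge1$,
\begin{equation}\label{tail}
n^{4/3}\sum_{An^{2/3}<k\le n}|\varepsilon_k|=O(A^{-1})+O(A^{-1/2}).
\end{equation}
In particular $n^{4/3}\sum_{k\le n}|\varepsilon_k|$ is bounded, so the absolute version of \eqref{bulk} shows that $\int_0^\infty|\varphi|<\infty$. Letting $n\to\infty$ and then $A\to\infty$ in \eqref{bulk} and \eqref{tail}, we obtain $n^{4/3}\sum_{k\le n}\varepsilon_k\to c_2$. Since $\sum_{k>n}\alpha_k/k^3=O(n^{-1/2})$,
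\[
\sum_{k=1}^nd_k=\frac1n\sum_{k=1}^\infty\frac{\alpha_k}{k^3}+\frac{c_2+o(1)}{n^{4/3}}.
\]

The convergent series is evaluated as in \cite{CFIJS}. By \eqref{CR},
\[
\alpha_k=\frac k2\sum_{j=0}^k\binom kj\frac{j!}{k^j}=\frac{k^2}2\int_0^\infty(1+x)^ke^{-kx}\,dx,
\]
where the terms $j\le2$ account for $(3k-1)/2$. Hence, by monotone convergence,
\[
\sum_{k=1}^\infty\frac{\alpha_k}{k^3}
=\frac12\int_0^\infty\sum_{k=1}^\infty\frac{\bigl((1+x)e^{-x}\bigr)^k}k\,dx
=-\frac12\int_0^\infty\log\bigl(1-(1+x)e^{-x}\bigr)\,dx .
\]
This proves (b).

\medskip
\noindent\textbf{Case (c):} Uniform weights.

Let $Z(t)=\sum_{k>\sqrt n}\kappa_k(t)-1$. By \eqref{int} and \eqref{factor},
\begin{equation}\label{diff}
\E L_n^*-\E L_n=\sum_{k\le\sqrt n}\frac{\E\bigl[(1-e^{-T_k})R_k(T_k)\bigr]}{k^3}
+\int_0^\infty(1-e^{-t})\E Z(t)\,dt .
\end{equation}
Sublemma \ref{local}(i) gives $R_k(t)=1+O((y+y^2)e^{kt})$. So, by \eqref{V}, the $k$th expectation in the sum is $1/n+O(k^{3/2}/n^2)$, and the sum is $\zeta(3)/n+O(n^{-2})$.

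Next, $|Z(t)|\le\sqrt n$, and $Z(t)=0$ when the graph is connected. For $t\ge t_0:=6n^{-1}\log n$, a union bound over cuts shows that the graph is disconnected with probability at most $\sum_{k\ge1}(ne^{-tn/2})^k\le2ne^{-tn/2}$. The integral in \eqref{diff} is therefore bounded in absolute value by
\[
\sqrt n\,\Bigl(\int_0^{t_0}t\,dt+\int_{t_0}^\infty2ne^{-tn/2}\,dt\Bigr)=O(n^{-3/2}\log^2n).
\]
This proves (c), and with it Lemma \ref{lem} and Theorem \ref{th1}. \qed

\section{Final remarks}

\begin{remark}
For exponential weights, Cases (a) and (b) are the whole proof. They give the expansion of $\E L_n^*$, with $c_1+\zeta(3)$ in place of $c_1$. A closing remark in \cite{CFIJS} suggested that this model might be easier to analyse. Its advantage here is that the $m_k$, which carry the contribution of the giant component, have a closed form.
\end{remark}

\begin{remark}
Letting $k\to\infty$ with $y=k^{3/2}t$ fixed in Sublemmas \ref{upper} and \ref{local}(ii) gives
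\[
\psi(y)\le\bigl(2+\tfrac12y^2\bigr)e^{y^2/24},\qquad y\ge0 .
\]
This is asymptotically sharp, since $\psi(y)\sim\frac12y^2e^{y^2/24}$ as $y\to\infty$; see \cite{CFIJS,JL}.
\end{remark}

\end{document}
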